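\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, geometry, mathrsfs, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Ex1*}{Example 1}
\newtheorem*{Ex2*}{Example 2}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\newcommand{\DD}{\mathscr D}
\newcommand{\WW}{\mathscr W}
\newcommand{\SSS}{\mathscr S}
\newcommand{\TT}{\mathscr T}
\newcommand{\FF}{\mathscr F}
\newcommand{\LL}{\mathscr L}
\newcommand{\ga}{\mathfrak a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dep}{\operatorname{dp}}

\title[Products of commutators in Fuchsian groups]{Counting products of commutators in Fuchsian groups of infinite covolume}
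\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper counts, by trace, the hyperbolic conjugacy classes of commutator length $g$ in a finitely generated, non-elementary Fuchsian group of infinite covolume. We obtain an asymptotic formula for every such group and every $g$. On closed surfaces this count is known to grow like the square root of the number of all classes. We show that, in the presence of a cusp, the square root law fails exactly when the critical exponent is less than $1-\frac{1}{4g}$. The number of classes of trace at most $T$ is then asymptotic to an explicit multiple of $T^{1-1/(4g)}$.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{commutator length} $\cl(\gamma)$ of a group element $\gamma$ is the least number of commutators with product $\gamma$. For a closed geodesic on a hyperbolic surface, it is the least genus of a singular oriented surface that the geodesic bounds.

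Let $\Gamma$ be a finitely generated, non-elementary, discrete subgroup of $\operatorname{PSL}(2,\R)$, with critical exponent $\delta$. A hyperbolic element $\gamma$ of translation length $\ell$ has $\lvert\Tr\gamma\rvert=2\cosh(\ell/2)$, so the orderings by length and by trace agree. The number of hyperbolic conjugacy classes with $\lvert \Tr\gamma\rvert\leq T$ is asymptotic to $T^{2\delta}/(2\delta\log T)$ (see, e.g., \cite{Ro}). For $g\geq 1$ set
\begin{equation*}
N_g(T):=\#\big\{ \text{hyperbolic conjugacy classes $\{\gamma\}$ of $\Gamma$} \ \big|\ \cl(\gamma)=g,\ \lvert\Tr\gamma\rvert\leq T\big\}.
\end{equation*}

Commutators in free groups and free products were described by Wicks (\cite{Wi}), and products of $g$ commutators by Culler (\cite{Cu}). Motivated by a question of Sarnak on Markoff surfaces (see also \cite{GMS}), Park (\cite{Pa}) employed the first description to count conjugacy classes of commutators by word length. He observed that their number is roughly a square root. For the geometric ordering, Erlandsson and Souto proved (\cite{ES}) that when $\Gamma\backslash\H$ is a closed surface,
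\begin{equation}\label{eq1.1}
N_g(T)\sim C\,T(\log T)^{6g-4},
\end{equation}
with an explicit constant $C$. Up to logarithms, this is the square root of the number of all classes. More recently, Chakraborty, Choi and Nag (\cite{CCN}) counted elements and classes of fixed genus in word hyperbolic groups.

The last section of \cite{ES} asks what happens when cusps are allowed. Results on word length do not answer this, because the $j$-th power of a parabolic element moves a point of $\H$ by only $2\log \lvert j\rvert+O(1)$.

In this paper we determine the asymptotic behavior of $N_g(T)$ whenever $\Gamma\backslash\H$ has \emph{infinite area}, which is assumed from now on. Then $\delta<1$, and $\delta>\frac12$ if there is a cusp (\cite{Be1,Be2}). The analogue of \eqref{eq1.1} would be a growth of order $T^\delta(\log T)^{6g-4}$. We will see that, when there is a cusp, its validity depends on the position of $\delta$ with respect to
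\begin{equation*}
\kappa=\kappa_g:=1-\frac{1}{4g}.
\end{equation*}

Some notation is needed to state the results. For each cusp $\ga$ of $\Gamma\backslash\H$, fix a generator $u_\ga$ of a corresponding maximal parabolic subgroup. Let $\DD_\ga$ be the set of non-trivial double cosets $d=\langle u_\ga\rangle x\langle u_\ga\rangle$ in $\Gamma$. After conjugating so that $\langle u_\ga\rangle$ is generated by $z\mapsto z+1$, denote by $c(d)$ the absolute value of the lower left entry of $x$. There is a constant $\beta_\ga>0$ such that
\begin{equation}\label{eq1.2}
\#\{d\in\DD_\ga\mid c(d)\leq X\}\sim\beta_\ga X^{2\delta}
\end{equation}
(see Lemma \ref{lem11}), so the series $Z_\ga(s):=\sum_{d\in\DD_\ga}c(d)^{-2s}$ converges for $s>\delta$.

A \emph{pairing} is an involution $\iota$ of $\Z/2e\Z$ without fixed points. Its \emph{vertices} are the cycles of the permutation $i\mapsto\iota(i)+1$. Let $\WW_\ga$ be the set of $\bd=(d_1,\ldots,d_{4g})\in\DD_\ga^{4g}$ for which some pairing $\iota$ with a single vertex satisfies $d_{\iota(i)}=d_i^{-1}$ for all $i$. Set $c(\bd):=c(d_1)\cdots c(d_{4g})$ and
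\begin{equation*}
V_k:=\frac{1}{(k-1)\pi}\bigg(2\,\boldsymbol{\Gamma}\Big(\frac1k\Big)\cos\frac{\pi}{2k}\bigg)^k,
\end{equation*}
where $\boldsymbol\Gamma$ is Euler's function. Our main result is the following.

\begin{theorem}\label{thm1}
Suppose that $\Gamma$ has a cusp and $\delta<\kappa$. Then, as $T\rightarrow\infty$,
\begin{equation*}
N_g(T)\sim B_g\,T^{1-\frac{1}{4g}},\qquad\text{where}\quad
B_g=\frac{V_{4g}}{4g}\sum_\ga\sum_{\bd\in\WW_\ga}c(\bd)^{-\kappa}\in(0,\infty).
\end{equation*}
\end{theorem}

When $g=1$ there is only one pairing with a single vertex, and we get

\begin{cor}\label{cor2}
If $\Gamma$ has a cusp and $\delta<\frac34$, then
$\displaystyle\ N_1(T)\sim\frac{V_4}{4}\sum_\ga Z_\ga\big(\tfrac34\big)^2\;T^{3/4}$.
\end{cor}

In the remaining range the constant involves the Patterson--Sullivan measure. Let $o:=\sqrt{-1}\in\H$ and identify $\partial\H$ with the set of lines in $\R^2$. Denote by $\|y\|$ the operator norm of $y\in\Gamma$, and by $\theta(y)\in\partial\H$ the endpoint of the ray from $o$ through $yo$. By \cite{Su} and \cite[Th\'eor\`eme 4.1.1]{Ro}, there is a finite, non-zero, non-atomic $\Gamma$-conformal measure $\mu$ of dimension $\delta$ on $\partial\H$ such that
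\begin{equation}\label{eq1.3}
\#\{y\in\Gamma\mid 1<\|y\|\leq X,\ \theta(y)\in I,\ \theta(y^{-1})\in J\}=\big(\mu(I)\mu(J)+o(1)\big)X^{2\delta}
\end{equation}
for all intervals $I,J$. Given three lines $\xi_1,\xi_2,\xi_3$, let $\Delta(\xi_1,\xi_2,\xi_3)$ be the product of the sines of the three angles between them. The measure $\nu:=\Delta^{-\delta}\mu^{\otimes3}$ on ordered triples of distinct lines is $\Gamma$-invariant. Denote by $\tau$ the $\nu$-measure of a fundamental domain, and set
\begin{equation*}
A_g:=\frac{\delta^{6g-4}\,\tau^{4g-2}}{12^g\,g!\,(3g-2)!}.
\end{equation*}

\begin{theorem}\label{thm3}
Suppose that $\Gamma$ has no cusp, or that $\delta\geq\kappa$. Then $0<\tau<\infty$ and
\begin{equation*}
N_g(T)\sim A_g\,T^\delta(\log T)^{6g-4},
\end{equation*}
with one exception. If $\Gamma$ has a cusp, $g=1$ and $\delta=\frac34$, then $A_1$ has to be replaced by $A_1+\frac{9V_4}{128}\sum_\ga\beta_\ga^2$.
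\end{theorem}

Together, the two theorems give

\begin{cor}\label{cor4}
If $\Gamma$ has a cusp, then for every $g\geq1$,
\begin{equation*}
\lim_{T\rightarrow\infty}\frac{\log N_g(T)}{\log T}=\max\Big\{\delta,\,1-\frac{1}{4g}\Big\}.
\end{equation*}
In particular, the square root law fails for every such group once $g>\frac{1}{4(1-\delta)}$.
\end{cor}

The two regimes come from different geodesics. Those behind $A_g$ run twice along each edge of a trivalent graph with long edges. Counting such graphs, and then showing that they almost always give distinct classes, is the strategy of \cite{Pa} and \cite{ES}, and we follow it in Section \ref{sect6}. The geodesics behind $B_g$ make $4g$ excursions into one cusp, with winding numbers of size $T^{1/(4g)}$ and sum zero, and have bounded length elsewhere. The main step is Proposition \ref{prop8}, which implies that no third family matters.

\begin{remark}\label{rem5}
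We do not obtain error terms, and we do not treat lattices. The infinite area is used in Section \ref{sect4}, where it supplies a linear relation between the winding numbers.
\end{remark}

\section{Products of commutators}\label{sect2}
In this section we write a product of $g$ commutators as a word without cancellation, in which each letter either occurs together with its inverse or is essentially parabolic.

Implied constants may depend on $\Gamma$ and $g$. We write $\lvert y\rvert:=\operatorname{dist}(o,yo)=2\log\|y\|$ and $\langle t\rangle:=1+\lvert t\rvert$, so that $\|u_\ga^j\|\asymp\langle j\rangle$. By a \emph{horoball} we mean a $\Gamma$-translate of one of the sets $H_\ga$, where $H_\ga=\{\operatorname{Im}z>1\}$ in the coordinate used to define $c(d)$. By Shimizu's lemma the horoballs are pairwise disjoint, and $c(d)\geq1$. The \emph{depth} $\dep(z)$ is the distance from $z$ to the complement of their union. Since $\Gamma$ is geometrically finite, a point $z$ at bounded distance from the convex hull of the limit set satisfies
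\begin{equation}\label{eq2.1}
\operatorname{dist}(z,\Gamma o)=\dep(z)+O(1).
\end{equation}

\subsection{Words attached to a pairing}

\begin{lemma}\label{lem6}
Let $\iota$ be a pairing of $\Z/2e\Z$ with $v$ vertices. Let $x_i,b_i\in\Gamma$ with $x_{\iota(i)}=x_i^{-1}$, and assume that the product of the $b_i$ along each cycle of $i\mapsto\iota(i+1)$ is $1$. Then $x_1b_1\cdots x_{2e}b_{2e}$ is conjugate to $y_1\cdots y_{2e}$, where
\begin{equation*}
y_i=a_ix_ia_{\iota(i)}^{-1},\qquad y_{\iota(i)}=y_i^{-1},
\end{equation*}
and each $a_i$ is a product of at most $2e$ of the $b$'s. This element is a product of $(1+e-v)/2$ commutators.
\end{lemma}

\begin{proof}
Put $a_i=1$ for one index in each vertex, and solve $a_{i+1}=a_{\iota(i)}b_i$ around that vertex. The assumption on the $b_i$ makes these equations consistent, and the first assertion follows. Gluing the sides of a $2e$-gon according to $\iota$ gives a closed oriented surface of genus $(1+e-v)/2$. After removing a disc from the face, it retracts onto the graph formed by the sides, and its boundary reads $y_1\cdots y_{2e}$. This gives the second assertion.
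\end{proof}

\subsection{Bands in a bounding surface}
Let $\gamma\in\Gamma$ be hyperbolic of translation length $\ell$, with $\cl(\gamma)\leq g$. Let $S$ be a compact oriented surface of genus $g$ with one boundary circle, to which we give length $\ell$. There is a homomorphism $\rho:\pi_1(S)\rightarrow\Gamma$ sending $\partial S$ to $\gamma$. On the boundary of the universal cover, fix a $\rho$-equivariant map $f:\partial\widetilde S\rightarrow\H$ which sends each line isometrically onto the axis of the corresponding conjugate of $\gamma$.

A properly embedded arc in $S$ is called \emph{short} if $f$ sends the endpoints of a lift to points at distance at most $1$. A \emph{band} is an embedded rectangle which meets $\partial S$ in two opposite edges, its \emph{sides}. The other two edges are its \emph{ends}. The next lemma is a form of the familiar fact that a surface of bounded area is thin along most of its boundary (compare \cite{Ca}). We give a proof which needs no assumption on $\rho$.

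\begin{lemma}\label{lem7}
There is a constant $C_0=C_0(g)$ such that $S$ contains disjoint, essential, pairwise non-parallel bands with short ends, whose sides cover $\partial S$ outside a set of length at most $C_0$.
\end{lemma}

\begin{proof}
Triangulate $S$ by $4g-1$ triangles with a single vertex, lying on $\partial S$. Extend $f$ to the lifted edges by geodesic segments, and give each edge the length of its image, which may be zero.

Consider a corner of a triangle, with adjacent sides of lengths $l_1,l_2$ and opposite side of length $l_3$, and put $t_0:=(l_1+l_2-l_3)/2$. For $0<t<t_0$, join by an arc the two points at distance $t$ from the corner. These arcs can be drawn disjointly. On each side of positive length, all but finitely many points are the endpoint of exactly one arc of the triangle. Let $r(t)$ be the distance between the images of the two points. The ratio $\sinh(r(t)/2)/\sinh t$ is constant, and $r(t_0)\ll1$ since triangles in $\H$ are thin. Hence $r(t)\ll e^{t-t_0}$ and
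\begin{equation}\label{eq2.2}
\int_0^{t_0}r(t)\,dt\ll1.
\end{equation}

Starting from a point of $\partial S$, follow the arcs from triangle to triangle. The map which performs one step is injective and preserves length on a space of finite measure, and the starting positions are not in its image. So almost every trajectory returns to $\partial S$. We get disjoint properly embedded arcs, called leaves. Each arc of a triangle lies on at most one leaf. By \eqref{eq2.2}, the sum of the $r$'s along the leaf issued from a point has integral $O(1)$ over $\partial S$. Therefore the points which are not endpoints of short leaves form a set of length $O(1)$.

The dual graph of the triangulation of $\widetilde S$ is a tree, so the endpoints of a lifted leaf lie on different edges. If a short leaf is inessential, they lie on the same boundary line, and hence within distance $1$ of a vertex. We discard these leaves, losing length at most $2$.

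The remaining short leaves are disjoint essential arcs, so they fall into at most $6g-3$ isotopy classes. Any finite set of leaves from one class lies in a band whose ends are two of them, and every essential leaf meeting that band belongs to the class. In each class with more than one leaf we can thus choose such a band, which misses only a set of endpoints of length at most $1$. These bands have the required properties.
\end{proof}

\subsection{Decompositions of products of $g$ commutators}

\begin{proposition}\label{prop8}
There is a finite set $F\subset\Gamma$ such that, with finitely many exceptions, every hyperbolic conjugacy class with $\cl(\gamma)\leq g$ contains an element
\begin{equation}\label{eq2.3}
x_1b_1x_2b_2\cdots x_{2e}b_{2e}\qquad(e\geq1,\ x_i,b_i\in\Gamma)
\end{equation}
with the following properties.
\begin{itemize}
\item[(i)] $x_{\iota(i)}=x_i^{-1}$ for a pairing $\iota$, and $\prod_i\|x_i\|\,\|b_i\|\ll\lvert\Tr\gamma\rvert$.
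\item[(ii)] Each $b_i$ lies in $F$, or in $F\langle u_\ga\rangle F$ for some cusp $\ga$.
\item[(iii)] The indices are partitioned into sets $R$ of cardinality $k_R\geq1$, with integers $\chi_R\leq1$ attached to them, such that $\prod_{i\in R}b_i\in[\Gamma,\Gamma]$ and
\begin{equation}\label{eq2.4}
\sum_R(k_R-3\chi_R)=6g-3-e.
\end{equation}
\item[(iv)] If $\chi_R=1$, then $k_R\geq3$, $R$ is a cycle of $i\mapsto\iota(i+1)$, and the product of the $b_i$ along $R$ is $1$. Moreover, either $b_i\in F$ for some $i\in R$, or all $b_i$ with $i\in R$ are powers of the same $u_\ga$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $\ell>C_0$. Fill each band from Lemma \ref{lem7} with cross-arcs joining its two sides, both parameterized at constant speed. By convexity of the distance in $\H$, every cross-arc is short. Define the depth of a point of $\partial S$ by means of $f$.

Mark one side of each band. Replace the band by the smallest sub-band containing all cross-arcs whose marked endpoint has depth at most $C_0+3$, and delete it if there are none. A band reduced to one arc is still regarded as having two ends. The endpoints of the new ends have depth at most $C_0+4$, while the endpoints of the removed cross-arcs have depth greater than $C_0+2$.

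Call \emph{gaps} the arcs of $\partial S$ between consecutive sides of the new bands. A gap containing no endpoint of a removed cross-arc has length at most $C_0$. In any other gap, every point is within $C_0$ of such an endpoint and has depth greater than $2$. We call these gaps \emph{deep}. A lift of a deep gap is mapped into a single horoball. At least one band survives, since otherwise the axis of $\gamma$ would lie in a horoball. Let $e$ be the number of bands.

Cutting out the bands leaves compact surfaces $R$. Each boundary circle of $R$ consists alternately of gaps and ends. Let $k_R$ be the number of gaps in $\partial R$ and $\chi_R$ the Euler characteristic of $R$. The equalities $\sum_Rk_R=2e$ and $\sum_R\chi_R=1-2g+e$ give \eqref{eq2.4}. When $R$ is a disc we have $k_R\geq3$, because the bands are essential and pairwise non-parallel, and $S$ is not an annulus.

The group $\pi_1(S)$ acts freely on the lifted ends. By \eqref{eq2.1}, we can choose equivariantly for each lifted end $\epsilon$ an element $\phi(\epsilon)\in\Gamma$, with $\phi(\epsilon)o$ at distance $O(1)$ from the images of both endpoints of $\epsilon$. We make this choice more precise when $R$ is a disc all of whose gaps are deep. Since ends are short, all the gaps around a lift of $R$ are then mapped into the same horoball $wH_\ga$. For the ends around this lift we take $\phi(\epsilon)\in w\langle u_\ga\rangle$. This causes no conflict, as each end occurs exactly once in the boundaries of the surfaces $R$.

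Along one boundary line of $\widetilde S$, let the $i$-th side run from the end $\epsilon_i^-$ to the end $\epsilon_i^+$, and set
\begin{equation*}
x_i:=\phi(\epsilon_i^-)^{-1}\phi(\epsilon_i^+),\qquad b_i:=\phi(\epsilon_i^+)^{-1}\phi(\epsilon_{i+1}^-).
\end{equation*}
These sequences have period $2e$, the product \eqref{eq2.3} is conjugate to $\gamma$, and $\sum_i(\lvert x_i\rvert+\lvert b_i\rvert)\leq\ell+O(1)$. Let $\iota$ interchange the two sides of each band. They are traversed in opposite directions because $S$ is oriented, and (i) follows.

If the $i$-th gap is not deep, then $\lvert b_i\rvert\ll1$. If it is mapped into the horoball $H$, then $\phi(\epsilon_i^+)^{-1}H$ and $\phi(\epsilon_{i+1}^-)^{-1}H$ are among the finitely many horoballs at distance $O(1)$ from $o$. The element $b_i$ maps the second one onto the first, which gives (ii).

Identify $R$ with the set of indices of its gaps. On $\partial R$, gap $i$ is followed by gap $\iota(i+1)$, and the product of the $b_i$ around a boundary circle is conjugate to the image of that circle under $\rho$. The boundary of $R$ is null-homologous, and it is null-homotopic when $R$ is a disc. Together with the choice of $\phi$, this proves (iii) and (iv).
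\end{proof}

\section{Some estimates involving lattice points and orbit points}\label{sect3}
By \eqref{eq1.3} we have
\begin{equation}\label{eq3.1}
\#\{y\in\Gamma\mid\|y\|^2\leq X\}\ll X^\delta.
\end{equation}
We will often combine this with the following consequence of partial summation. Suppose that finitely many sets carry heights $h_j\geq1$, and that the $j$-th set has $O(X^{\alpha_j})$ elements of height at most $X$. If $\alpha:=\max_j\alpha_j>0$ is attained $n$ times, then for $X\geq 2$,
\begin{equation}\label{eq3.2}
\#\Big\{\text{tuples with }\prod\nolimits_jh_j\leq X\Big\}\ll X^\alpha(\log X)^{n-1}.
\end{equation}

The next lemma concerns a very special decomposable form inequality (see \cite{Th} for the general theory). We need uniformity under translations.

\begin{lemma}\label{lem9}
Let $\LL$ be the intersection of a translate of $\Z^k$ with a hyperplane $t_1+\cdots+t_k=h$. The following hold for $X,Y\geq1$, uniformly in $\LL$.
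\begin{itemize}
\item[(i)] The number of $\bt\in\LL$ with $\prod_i\langle t_i\rangle\leq X$ is $O_k(X^{1-1/k})$.
\item[(ii)] If $k\geq2$, then $O_k\big(X^{1-1/(k-1)}Y^{1/(k-1)}\big)$ of them have $\min_i\langle t_i\rangle\leq Y$.
\item[(iii)] Let $k\geq3$, $h=0$, $\LL\neq\emptyset$, and fix $\varepsilon>0$. The number of $\bt\in\LL$ with $\prod_i\lvert t_i\rvert\leq(1+o(1))X$ and $\min_i\lvert t_i\rvert\geq\varepsilon X^{1/k}$ is $(V_k(\varepsilon)+o(1))X^{1-1/k}$ as $X\rightarrow\infty$, where $V_k(\varepsilon)\rightarrow V_k$ as $\varepsilon\rightarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is trivial when $k=1$. Assume it for $k-1$. Fixing the smallest coordinate $t$, and summing $(X/\langle t\rangle)^{1-1/(k-1)}$ over $\langle t\rangle\leq Y$, we get (ii) for $k$. The choice $Y=X^{1/k}$ then gives (i) for $k$.

In (iii) we count a translate of $\Z^{k-1}$ in the dilate by $X^{1/k}$ of a bounded Jordan measurable set. As $\varepsilon\rightarrow0$, the volume $V_k(\varepsilon)$ of this set increases to the volume of $\{\lvert t_1\cdots t_{k-1}(t_1+\cdots+t_{k-1})\rvert\leq1\}$. Substituting $t_i=-s_it_{k-1}$, the latter becomes
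\begin{equation*}
\frac{2}{k-1}\int_{\R^{k-2}}\big\lvert s_1\cdots s_{k-2}(1-s_1-\cdots-s_{k-2})\big\rvert^{\frac1k-1}\,ds.
\end{equation*}
The integral is the value at $1$ of the convolution of $k-1$ copies of $\lvert s\rvert^{1/k-1}$. With $G(a):=2\boldsymbol\Gamma(a)\cos\frac{\pi a}{2}$, the Riesz composition formula reads
\begin{equation*}
\lvert s\rvert^{a-1}*\lvert s\rvert^{b-1}=\frac{G(a)G(b)}{G(a+b)}\,\lvert s\rvert^{a+b-1}\qquad(a,b>0,\ a+b<1).
\end{equation*}
Since $G(a)G(1-a)=2\pi$, the integral equals $G(1/k)^k/(2\pi)$, and the volume is $V_k$.
\end{proof}

\begin{lemma}\label{lem10}
There is $\eta_0>0$ with the following property. For $X\geq2$ and $D\geq1$, the number of $y\in\Gamma$ with $\|y\|\leq X$, such that $[o,yo]$ contains a point at distance at least $D$ from $\Gamma o$, is $O(e^{-\eta_0D}X^{2\delta}\log X)$.
\end{lemma}

\begin{proof}
We may assume that $D$ is large. By \eqref{eq2.1} there is no such $y$ when $\Gamma$ has no cusp. Otherwise the segment enters a horoball to depth at least $D-O(1)$. Cutting it where it crosses a fixed depth, we write $y=wu_\ga^jw'$ with $\lvert j\rvert\gg e^D$ and $\|w\|\,\lvert j\rvert\,\|w'\|\ll X$. By \eqref{eq3.1} and \eqref{eq3.2}, each $j$ contributes $O((X/\lvert j\rvert)^{2\delta}\log X)$. The lemma follows with $\eta_0=2\delta-1$.
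\end{proof}

For $d=\langle u_\ga\rangle x\langle u_\ga\rangle\in\DD_\ga$, let $\dep(d)$ be the largest depth on the common perpendicular of $H_\ga$ and $xH_\ga$.

\begin{lemma}\label{lem11}
Formula \eqref{eq1.2} holds. Moreover, the number of $d\in\DD_\ga$ with $c(d)\leq X$ and $\dep(d)\geq D$ is $O(e^{-\eta_0D}X^{2\delta}\log X)$.
\end{lemma}

\begin{proof}
Conjugate $\Gamma$ so that $\langle u_\ga\rangle$ is generated by $z\mapsto z+1$. Each $d$ contains a unique $x$ with $\xi:=x\infty$ and $\xi':=x^{-1}\infty$ in $[0,1)$. When $\|x\|\rightarrow\infty$ and one of the pairs $(\xi,\xi')$, $(\theta(x),\theta(x^{-1}))$ stays bounded, their difference tends to zero and
\begin{equation*}
\|x\|^2\sim c(d)^2(1+\xi^2)(1+\xi'^2).
\end{equation*}
Applying \eqref{eq1.3} to the conjugated group, we get \eqref{eq1.2} with $\beta_\ga=\big(\int_0^1(1+\xi^2)^\delta\,d\mu(\xi)\big)^2$. This is positive because $\mu$ is non-atomic and quasi-invariant under $u_\ga$. The endpoints of the common perpendicular lie within $O(1)$ of $o$ and $xo$, so the second assertion follows from Lemma \ref{lem10}.
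\end{proof}

\section{Estimating the number of decompositions}\label{sect4}
In this section we show that only two kinds of decomposition contribute to the main terms. A decomposition \eqref{eq2.3} with the properties in Proposition \ref{prop8} is called
\begin{itemize}
\item \emph{trivalent} if $e=6g-3$;
\item \emph{cuspidal} if $e=2g$, $\iota$ has a single vertex, $b_i=u_\ga^{j_i}$ for all $i$ with $\sum_ij_i=0$, and no $x_i$ lies in $\langle u_\ga\rangle$.
\end{itemize}
All terms on the left side of \eqref{eq2.4} are non-negative. Hence $e\leq6g-3$, and in a trivalent decomposition every $R$ has $\chi_R=1$ and $k_R=3$. From $k_R\leq2e$ we also get
\begin{equation*}
k_R-3\leq k_R-3\chi_R\leq6g-3-e\leq6g-3-\tfrac12k_R.
\end{equation*}
This shows that
\begin{equation}\label{eq4.1}
k_R\leq4g,\quad\text{with equality only if $e=2g$ and $\chi_R=1$.}
\end{equation}

We refer to the hypotheses of Theorem \ref{thm3} as \emph{Case A}, and to those of Theorem \ref{thm1} as \emph{Case B}. The exception in Theorem \ref{thm3} is the \emph{critical case}. Set
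\begin{equation*}
M:=\begin{cases}T^\delta(\log T)^{6g-4}&\text{in Case A,}\\ T^\kappa&\text{in Case B.}\end{cases}
\end{equation*}

\begin{lemma}\label{lem12}
Consider the hyperbolic classes with $\lvert\Tr\gamma\rvert\leq T$.
\begin{itemize}
\item[(i)] Those with a decomposition which is neither trivalent nor cuspidal number $o(M)$.
\item[(ii)] Those with a cuspidal decomposition number $O(M)$, and $o(M)$ in Case A outside the critical case.
\item[(iii)] Those with a trivalent decomposition number $O(M)$, and $o(M)$ in Case B.
\item[(iv)] In Case A, those with a trivalent decomposition in which $\max_i\|b_i\|>B$ or $\min_i\|x_i\|<T^{2\eta}$ number at most $(\varepsilon_B+O(\eta)+o(1))M$, where $\varepsilon_B\rightarrow0$ as $B\rightarrow\infty$.
\item[(v)] Those with $\cl(\gamma)<g$ number $o(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Gamma\backslash\H$ has a funnel, the long relation in the standard presentation of $\Gamma$ can be solved for the generator attached to that funnel. Hence there is a homomorphism $\psi:\Gamma\rightarrow\Z$ with $\psi(u_\ga)=1$ for every $\ga$.

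Fix $e$, $\iota$, the partition, and the cusps and elements of $F$ occurring in the $b_i$. There are $O(1)$ choices. Suppose that $k$ of the $b_i$ with $i\in R$ lie outside $F$. By Proposition \ref{prop8} (iii), the homomorphism $\psi$ determines the sum of their exponents. Lemma \ref{lem9} (i) now gives
\begin{equation}\label{eq4.2}
\#\Big\{(b_i)_{i\in R}\ \Big|\ \prod_{i\in R}\|b_i\|\leq X\Big\}\ll X^{1-1/k},
\end{equation}
and the count is $O(1)$ when $k=0$. We apply \eqref{eq3.2} to the inequality in Proposition \ref{prop8} (i). Each of the $e$ pairs $x_i,x_i^{-1}$ has exponent $\delta$ by \eqref{eq3.1}, and each $R$ has the exponent in \eqref{eq4.2}.

(i) Here $e\leq6g-4$. If $k\leq4g-1$ for all $R$, the exponents in \eqref{eq4.2} are less than $\kappa$. The count is then $O(T^\delta(\log T)^{6g-5})$ in Case A and $o(T^\kappa)$ in Case B. Otherwise, by \eqref{eq4.1} and Proposition \ref{prop8} (iv), the decomposition fails to be cuspidal only because some $x_i$ are powers of $u_\ga$. Merge these with the adjacent $b_i$. We get a word with $1\leq e'<2g$ pairs of letters and $2e'$ powers of $u_\ga$. Their exponents still have sum zero, and the product of the norms is still $O(T)$. The same bounds therefore apply.

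(ii) There are $2g$ exponents equal to $\delta$ and one equal to $\kappa$. The count is $O(T^\kappa)$, $O(T^\delta(\log T)^{2g})$ or $O(T^\delta(\log T)^{2g-1})$, according as $\delta<\kappa$, $\delta=\kappa$ or $\delta>\kappa$. It remains to note that $2g\leq6g-4$, with equality only when $g=1$.

(iii) There are $6g-3$ exponents equal to $\delta$. The others are at most $\frac23<\kappa$, and are zero when there is no cusp.

(iv) In Case A, the series $\sum\prod_i\|b_i\|^{-\delta}$ over the admissible $(b_i)$ converges by \eqref{eq4.2}, and its tail gives $\varepsilon_B$. For the other condition we use $\sum_{\|x\|<T^{2\eta}}\|x\|^{-2\delta}\ll1+\eta\log T$.

(v) Apply Proposition \ref{prop8} and (i)--(iii) with $g-1$ in place of $g$.
\end{proof}

\section{Counting the cuspidal words}\label{sect5}
Throughout this section we are in Case B or in the critical case, and $k:=4g$. Set
\begin{equation*}
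\Sigma(T):=\frac{V_k}{k}\sum_\ga\sum_{\bd\in\WW_\ga,\ c(\bd)\leq T}\bigg(\frac{T}{c(\bd)}\bigg)^\kappa.
\end{equation*}
In Case B the series defining $B_g$ is $O(\sum_\ga Z_\ga(\kappa)^{2g})$. In the critical case we have $c(\bd)=c(d_1)^2c(d_2)^2$, and we use \eqref{eq1.2} and partial summation. This gives
\begin{equation}\label{eq5.1}
\Sigma(T)\sim\begin{cases}B_gT^\kappa&\text{in Case B,}\\[2pt]
\frac{V_4}{4}\sum_\ga\frac12\big(\frac34\beta_\ga\big)^2\,T^{3/4}(\log T)^2&\text{in the critical case.}\end{cases}
\end{equation}

\begin{proposition}\label{prop13}
Among the hyperbolic classes with $\lvert\Tr\gamma\rvert\leq T$, at most $(1+o(1))\Sigma(T)$ have a cuspidal decomposition. At least $(1+o(1))\Sigma(T)$ of them have $\cl(\gamma)\leq g$ and an axis which reaches depth $(\log T)^{1/3}$.
\end{proposition}

\begin{proof}
Fix $\ga$ and conjugate so that $u_\ga=n(1)$, replacing $u_\ga$ by its inverse if needed. Here
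\begin{equation*}
n(t):=\left(\begin{matrix}1&t\\0&1\end{matrix}\right),\qquad\omega(c):=\left(\begin{matrix}0&-1/c\\c&0\end{matrix}\right).
\end{equation*}
An element $x$ of a double coset $d\in\DD_\ga$ satisfies
\begin{equation}\label{eq5.2}
x=n(x\infty)\,\omega(c(d))\,n(-x^{-1}\infty),\qquad c(d)\langle x\infty\rangle\langle x^{-1}\infty\rangle\ll\|x\|.
\end{equation}
The class $\alpha(d)$ of $x\infty$ modulo $1$ depends only on $d$. Consider the set
\begin{equation*}
\SSS_\ga:=\Big\{(\bd,\bt)\in\WW_\ga\times\R^k\ \Big|\ t_i\equiv\alpha(d_{i+1})-\alpha(d_i^{-1})\ (\operatorname{mod}1),\quad\sum\nolimits_it_i=0\Big\},
\end{equation*}
which is invariant under cyclic shifts. Given $(\bd,\bt)\in\SSS_\ga$, choose $x_i\in d_i$ with $x_{\iota(i)}=x_i^{-1}$, for a pairing $\iota$ with one vertex. Set $c_i:=c(d_i)$ and $j_i:=t_i-x_{i+1}\infty+x_i^{-1}\infty$. The $j_i$ are integers with sum zero. Conversely, any such integers arise in this way, so the fibre over $\bd$ is a non-empty set $\LL$ as in Lemma \ref{lem9}. We have
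\begin{equation}\label{eq5.3}
\gamma(\bd,\bt):=x_1u_\ga^{j_1}\cdots x_ku_\ga^{j_k}=n(x_1\infty)\,\omega(c_1)n(t_1)\cdots\omega(c_k)n(t_k)\,n(-x_1\infty).
\end{equation}
The class of this element depends only on $(\bd,\bt)$ up to cyclic shift, and it has commutator length at most $g$ by Lemma \ref{lem6}. Put $X:=T/c(\bd)$. By \eqref{eq5.2}, every class with a cuspidal decomposition and $\lvert\Tr\gamma\rvert\leq T$ comes from a pair with
\begin{equation}\label{eq5.4}
\prod\nolimits_i\langle t_i\rangle\ll X.
\end{equation}

Call $\bd$ \emph{tame} if $\log X\geq(\log T)^{1/2}$ and $\dep(d_i)\leq(\log T)^{1/4}$ for all $i$. The sum of $X^\kappa$ over the remaining $\bd$ with $X\gg1$ is $o(\Sigma(T))$. In Case B this holds because the series converges and each fixed $\bd$ is eventually tame. In the critical case, the failure of the first condition contributes $O(T^{3/4}(\log T)^{3/2})$, and that of the second contributes $o(T^{3/4})$ by Lemma \ref{lem11}. In view of Lemma \ref{lem9} (i), we may restrict to tame $\bd$.

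Fix $\varepsilon>0$, and call $(\bd,\bt)$ \emph{regular} if $\bd$ is tame and $\min_i\lvert t_i\rvert\geq\varepsilon X^{1/k}$. For tame $\bd$, Lemma \ref{lem9} (ii) shows that only $O(\varepsilon^{1/(k-1)}X^\kappa)$ solutions of \eqref{eq5.4} are not regular. Since $c_i\geq1$, a regular pair has
\begin{equation*}
\omega(c_i)n(t_i)=c_it_i\left(\left(\begin{matrix}0&0\\0&1\end{matrix}\right)+o(1)\right),\qquad\text{so}\quad
\lvert\Tr\gamma(\bd,\bt)\rvert=(1+o(1))\,c(\bd)\prod\nolimits_i\lvert t_i\rvert.
\end{equation*}
By Lemma \ref{lem9} (iii), there are $(V_k(\varepsilon)+o(1))X^\kappa$ regular pairs over $\bd$ with trace at most $T$ in absolute value. Only $O_\varepsilon(X^{1-2/k})$ of them have two equal coordinates $t_i$, and each of the others has $k$ distinct cyclic shifts.

It remains to show that the class of $\gamma(\bd,\bt)$ determines $\ga$ and the regular pair up to cyclic shift. Extend the sequences periodically. Let $q_i$ $(i\in\Z)$ be defined by $q_1:=n(x_1\infty)\omega(c_1)$ and $q_{i+1}:=q_in(t_i)\omega(c_{i+1})$. Then $H_i:=q_iH_\ga$ is a horoball. In the coordinate given by $q_i$, the horoballs $H_{i-1}$, $H_i$, $H_{i+1}$ are based at $0$, $\infty$, $t_i$, and $H_{i+1}$ has diameter $c_{i+1}^{-2}$. The map $n(t_i)\omega(c_{i+1})$ is $z\mapsto t_i-1/(c_{i+1}^2z)$. Iterating these maps and their inverses, we see that the endpoints of the axis are, in this coordinate,
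\begin{equation*}
z^-=o(c_i^{-2})\qquad\text{and}\qquad z^+=t_i+o(c_{i+1}^{-2}).
\end{equation*}
Thus the axis enters $H_i$ to depth $\log\lvert t_i\rvert+O(1)\gg(\log T)^{1/2}$. Between $H_i$ and $H_{i+1}$ it stays within $O(1)$ of their common perpendicular, and so at depth at most $(\log T)^{1/4}+O(1)$. The $H_i$ are therefore exactly the horoballs which the axis enters to depth $(\log T)^{1/3}$, in their natural order. They determine $\ga$. The $\Gamma$-orbit of $(H_{i-1},H_i)$ determines $d_i$, and that of $(H_{i-1},H_i,H_{i+1})$ determines $t_i$.

Both assertions follow by summing over $\bd$ and $\ga$, and letting $\varepsilon\rightarrow0$.
\end{proof}

\section{Counting the trivalent words}\label{sect6}
In this section we are in Case A, and $E:=6g-3$. We consider pairings of $\Z/2E\Z$ all of whose vertices have three elements, so that there are $4g-2$ vertices. By \cite{WL} (see also \cite{BV}), the number of such pairings is
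\begin{equation}\label{eq6.1}
\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}.
\end{equation}
A \emph{word} is a pair $(\iota,\by)$, with $\iota$ such a pairing and $\by\in\Gamma^{2E}$ satisfying $y_{\iota(i)}=y_i^{-1}$. Its product $\gamma(\by):=y_1\cdots y_{2E}$ has commutator length at most $g$. A vertex $v$ carries the triple $\theta_v:=(\theta(y_i))_{i\in v}$.

By the singular value decomposition, $y=\|y\|(\mathbf p\,\mathbf q^{t}+O(\|y\|^{-2}))$, where the unit vector $\mathbf p$ spans $\theta(y)$ and the unit vector $\mathbf q$ is orthogonal to $\theta(y^{-1})$. The indices $\iota(i)$ and $i+1$ are consecutive in a vertex. Hence, when $\min_i\|y_i\|\rightarrow\infty$,
\begin{equation}\label{eq6.2}
\lvert\Tr\gamma(\by)\rvert=\Big(\prod_v\Delta(\theta_v)+o(1)\Big)\prod_{i=1}^{2E}\|y_i\|.
\end{equation}
The same decomposition shows that for fixed $a,a'\in\Gamma$,
\begin{equation}\label{eq6.3}
\theta(aya')=a\theta(y)+o(1)\qquad(\|y\|\rightarrow\infty).
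\end{equation}

The \emph{center} of a triple of distinct points of $\partial\H$ is the center of the ideal triangle they span. This defines a proper equivariant map to $\H$, which carries $\nu$ to a locally finite $\Gamma$-invariant measure $\bar\nu$. When two of the points are fixed, the center moves injectively along two curves equidistant from the geodesic joining them. As $\mu$ has no atoms, geodesics and circles are $\bar\nu$-null. In particular $\tau=\bar\nu(\FF)>0$, where $\FF$ is a closed convex fundamental polygon for $\Gamma$.

For a finite union $K\subset\H$ of closed discs and $0<\eta<\frac{1}{2E}$, define
\begin{equation*}
\TT(K,\eta;T):=\big\{(\iota,\by)\ \big|\ \lvert\Tr\gamma(\by)\rvert\leq T,\ \ \min\nolimits_i\|y_i\|\geq T^\eta,\ \ \text{every $\theta_v$ has center in $K$}\big\}.
\end{equation*}
This set is invariant under cyclic shifts of the indices.

\begin{lemma}\label{lem14}
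$\displaystyle\ \frac{\lvert\TT(K,\eta;T)\rvert}{2E}=\bigg(\frac{\big(\delta(1-2E\eta)\big)^{6g-4}\,\bar\nu(K)^{4g-2}}{12^g\,g!\,(3g-2)!}+o(1)\bigg)M$.
\end{lemma}

\begin{proof}
Fix $\iota$ and intervals $I_1,\ldots,I_{2E}$, and let $X\asymp T$. By \eqref{eq1.3} and partial summation, the number of $\by$ with $\theta(y_i)\in I_i$, $\|y_i\|\geq T^\eta$ and $\prod_i\|y_i\|\leq X$ is
\begin{equation*}
\Big(\prod\nolimits_i\mu(I_i)+o(1)\Big)\,X^\delta\,\frac{\big(\delta(1-2E\eta)\log T\big)^{E-1}}{(E-1)!}.
\end{equation*}
The triples with center in $K$ form a compact set with $\mu^{\otimes3}$-null boundary, on which $\Delta$ is continuous and positive. We approximate it from inside and outside by small boxes. By \eqref{eq6.2}, the trace condition amounts to taking $X=(1+o(1))T/\prod_v\Delta(\theta_v)$. Each vertex thus contributes the integral of $\Delta^{-\delta}$ over this set, which is $\bar\nu(K)$. It remains to multiply by \eqref{eq6.1}.
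\end{proof}

Next we remove the words with a long repetition. Put $D:=(\log T)^{1/4}$ and $m:=(\log T)^{1/2}$, and let $\sigma_i$ be the unit speed segment from $o$ to $y_io$. A word is called \emph{sparse} if
\begin{itemize}
\item[(a)] every $\sigma_i$ stays within distance $D$ of $\Gamma o$;
\item[(b)] whenever $s\in\Gamma$ and $\operatorname{dist}\big(s\sigma_j(t_2+t),\sigma_i(t_1+t)\big)\leq D$ for all $t\in[0,m]$, we have $j=i$ and $s=1$.
\end{itemize}

\begin{lemma}\label{lem15}
All but $o(T^\delta)$ words in $\TT(K,\eta;T)$ are sparse.
\end{lemma}

\begin{proof}
By \eqref{eq6.2}, these words have $\prod_i\|y_i\|\ll_KT$. Lemma \ref{lem10} shows that (a) fails for at most $T^\delta(\log T)^{O(1)}e^{-\eta_0D}$ of them. Assume that (a) holds and (b) fails.

Suppose first that $j\neq i$, or that $\lvert t_1-t_2\rvert\geq m/20$. Regard $\sigma_i$ and $\sigma_{\iota(i)}$ as the two orientations of one edge. Then there are two non-overlapping pieces of edges, of length at least $m/20$, which are within $D$ of each other after a translation. This is clear unless $j=\iota(i)$. In that case the parameters correspond under a reflection, and we keep the longer of the two parts into which its center divides the interval. Cutting at orbit points near the endpoints of the pieces, we obtain
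\begin{equation*}
y_i=w_1hw_2,\quad y_j=w_3hw_4,\qquad\text{or}\qquad y_i=w_1hw_2h^{\pm1}w_3.
\end{equation*}
Here $\lvert h\rvert\geq m/20-2D$, and in each product the lengths add up to within $O(D)$. By \eqref{eq3.1} and \eqref{eq3.2}, the number of such words is at most
\begin{equation*}
T^\delta e^{O(D)}\sum_{\lvert h\rvert\geq m/20-2D}\|h\|^{-4\delta}\leq T^\delta e^{O(D)-\delta m/20}.
\end{equation*}

Now suppose that $j=i$, $s\neq1$ and $\lvert t_1-t_2\rvert<m/20$. Then $s$ moves both endpoints of a piece of $\sigma_i$ of length $m$ by at most $r:=m/20+D$. If $s$ were parabolic, these endpoints would lie within $r/2$ of its horoball. The piece would then reach depth $(m-r)/2-O(1)$, contradicting (a). So $s$ is elliptic or hyperbolic. Cutting as before, write $y_i=w_1hw_2$ with $\lvert h\rvert=m+O(D)$. The elements $s_0:=w_1^{-1}sw_1$ and $h^{-1}s_0h$ have length at most $r+2D$, so there are at most $e^{\delta m/10+O(D)}$ choices for them. They confine $h$ to one coset of the centralizer of $s_0$. That group is either finite of bounded order, or generated by a hyperbolic element of translation length $\gg1$. It therefore leaves $O(m)$ choices for $h$. Each $h$ accounts for at most $T^\delta e^{O(D)-\delta m}$ words, and the total is again $o(T^\delta)$.
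\end{proof}

\begin{lemma}\label{lem16}
Suppose that $K$ lies in the interior of $\FF$ and that $T$ is large. Let $(\iota,\by)$ and $(\iota',\by')$ belong to $\TT(K,\eta;T)$, with the first word sparse. If $\gamma(\by)$ and $\gamma(\by')$ are conjugate in $\Gamma$, then the two words differ by a cyclic shift.
\end{lemma}

\begin{proof}
Constants here may depend on $K$ and $\eta$. Choose $\gamma$ in the common class, and $q_i,q_i'\in\Gamma$ $(i\in\Z)$ with
\begin{equation*}
q_{i+1}=q_iy_i,\qquad q'_{i+1}=q'_iy'_i,\qquad q_{i+2E}=\gamma q_i,\qquad q'_{i+2E}=\gamma q'_i.
\end{equation*}
Let $P$ be the broken geodesic with sides $P_i:=[q_io,q_{i+1}o]$, and define $P'$ likewise. The sides have length $\asymp\log T$ and the angles are $\gg1$. So both paths follow the axis $A$ of $\gamma$ within distance $O(1)$, in the same direction.

If $l\equiv\iota(j)\pmod{2E}$, then $s=q_jq_{l+1}^{-1}$ maps $P_l$ onto $P_j$ and reverses its direction. At either endpoint of $P_j$, the paths $P$ and $sP$ leave $P_j$ along the two other directions of a triple $\theta_v$. These three directions make angles $\gg1$, so
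\begin{equation}\label{eq6.4}
\text{the orthogonal projection of $sA$ to $A$ is at Hausdorff distance $O(1)$ from $P_j$.}
\end{equation}
The same statement holds for $P'$.

Fix $i$ and $n\equiv\iota'(i)$, and take $s:=q'_i(q'_{n+1})^{-1}$. Both $P$ and $sP$ run along $P'_i$, in opposite directions, and each uses $O(1)$ sides to do so. Hence some $P_j$ and some $sP_l$ run in opposite directions, within $O(1)$ of each other, for a length $\gg\log T$. Now $P_j=q_j\sigma_j$, and the reverse of $P_l$ is $q_{l+1}\sigma_{\iota(l)}$. Condition (b) gives $\iota(l)\equiv j$ and $s=q_jq_{l+1}^{-1}$. Applying \eqref{eq6.4} to both paths, we find that $P'_i$ is at Hausdorff distance $O(1)$ from $P_j$.

This holds for every $i$, so $j-i$ is constant, and after a cyclic shift $j=i$. Applying $s^{-1}$ shows that $P'_n$ is close to $P_l$. Hence $l=n$ and $\iota'=\iota$. The elements $a_i:=q_i^{-1}q'_i$ have period $2E$ and lie in a finite set. The two expressions for $s$ give $a_{\iota(i)+1}=a_i$, so $a_i=a_v$ depends only on the vertex containing $i$. Since $y'_i=a_i^{-1}y_ia_{i+1}$, formula \eqref{eq6.3} shows that $K$ and $a_v^{-1}K$ are at distance $o(1)$. This forces $a_v=1$, and so $\by'=\by$.
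\end{proof}

\begin{proposition}\label{prop17}
We have $\tau<\infty$. Among the hyperbolic classes with $\lvert\Tr\gamma\rvert\leq T$, at most $(A_g+o(1))M$ have a trivalent decomposition. At least $(A_g+o(1))M$ of them have $\cl(\gamma)\leq g$ and an axis which does not reach depth $(\log T)^{1/3}$.
\end{proposition}

\begin{proof}
Take $K$ in the interior of $\FF$. The product of a sparse word in $\TT(K,\eta;T)$ is hyperbolic by \eqref{eq6.2}, and its axis has depth at most $D+O_K(1)$. By Lemmas \ref{lem15} and \ref{lem16}, these words give at least $\lvert\TT(K,\eta;T)\rvert/(2E)-o(M)$ classes. We apply Lemma \ref{lem14}, and let $\eta\rightarrow0$ and $\bar\nu(K)\rightarrow\tau$. There are only $O(M)$ classes with $\cl(\gamma)\leq g$ by Lemma \ref{lem12}, so $\tau$ is finite and the lower bound follows.

For the upper bound, fix $B$, $\eta$ and $\varepsilon>0$. Consider a trivalent decomposition with $\|b_i\|\leq B$ and $\|x_i\|\geq T^{2\eta}$ for all $i$. Lemma \ref{lem6} turns it into a word with $\prod_i\|y_i\|\ll_B\lvert\Tr\gamma\rvert$. By \eqref{eq6.2} we have $\Delta(\theta_v)\gg_B1$, so the centers lie in a compact set depending only on $B$. For each vertex choose $a_v$, in a finite subset of $\Gamma$, which moves the center of $\theta_v$ into $\FF$. Replace $y_i$ by $a_vy_ia_{v'}^{-1}$, where $i\in v$ and $\iota(i),i+1\in v'$. The product of the new word is conjugate to the old one. By \eqref{eq6.3}, its centers lie within $o(1)$ of a fixed compact subset of $\FF$.

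Choose $K$ containing a neighborhood of that subset, with $\bar\nu(K)\leq\tau+\varepsilon$. For large $T$, the new word and all its cyclic shifts lie in $\TT(K,\eta;T)$. If the word is sparse, its letters are distinct by (b), and so are its $2E$ shifts. We therefore get at most $\lvert\TT(K,\eta;T)\rvert/(2E)+o(M)$ classes. Lemmas \ref{lem14} and \ref{lem12} (iv) complete the proof, upon letting $\varepsilon\rightarrow0$, $\eta\rightarrow0$ and $B\rightarrow\infty$.
\end{proof}

\section{The number of classes of commutator length $g$}\label{sect7}
We can now assemble the proofs of Theorems \ref{thm1} and \ref{thm3}. By Lemma \ref{lem12} (v), it suffices to count the classes with $\cl(\gamma)\leq g$. By Proposition \ref{prop8} and Lemma \ref{lem12} (i), all but $o(M)$ of them have a trivalent or a cuspidal decomposition.

In Case B, the first kind is negligible by Lemma \ref{lem12} (iii). Proposition \ref{prop13} and \eqref{eq5.1} give $N_g(T)\sim B_gT^\kappa$, which is Theorem \ref{thm1}.

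In Case A outside the critical case, the second kind is negligible by Lemma \ref{lem12} (ii), and Proposition \ref{prop17} gives $N_g(T)\sim A_gM$.

In the critical case we add the upper bounds from Propositions \ref{prop13} and \ref{prop17}. The lower bounds can be added as well, since the axes in one family reach depth $(\log T)^{1/3}$ and those in the other do not. By \eqref{eq5.1},
\begin{equation*}
N_1(T)\sim\bigg(A_1+\frac{9V_4}{128}\sum_\ga\beta_\ga^2\bigg)T^{3/4}(\log T)^2.
\end{equation*}
This establishes Theorem \ref{thm3}.

\section*{Appendix}
Both regimes occur among subgroups of $\operatorname{PSL}(2,\Z)$. For an integer $w\geq3$, the Hecke group $\Gamma_w$ is generated by
\begin{equation*}
J=\left(\begin{matrix}0&-1\\1&0\end{matrix}\right)\qquad\text{and}\qquad U=\left(\begin{matrix}1&w\\0&1\end{matrix}\right).
\end{equation*}
It has infinite covolume and one cusp. The non-trivial double cosets of $\langle U\rangle$ are represented by $JU^{n_1}J\cdots U^{n_r}J$, with $r\geq0$ and $n_i\neq0$. For these, $c(d)=w\lvert Q_r\rvert$, where
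\begin{equation*}
Q_{-1}=0,\qquad Q_0=1,\qquad Q_i=wn_iQ_{i-1}-Q_{i-2}.
\end{equation*}

\begin{Ex1*}
Let $w\geq4$. By induction $\lvert Q_i/Q_{i-1}\rvert\geq\frac{11}{3}\lvert n_i\rvert$, so the series $Z(s)$ of the cusp converges as soon as $s>\frac12$ and $2\zeta(2s)(\frac{3}{11})^{2s}<1$. The left side equals $0.744\ldots$ at $s=\frac34$, so $\delta<\frac34$ by \eqref{eq1.2}. Theorem \ref{thm1} applies for every $g$. In particular,
\begin{equation*}
N_1(T)\sim\frac{V_4}{4}\,Z\big(\tfrac34\big)^2\,T^{3/4},\qquad V_4=213.7\ldots.
\end{equation*}
The simplest family in this count consists of the commutators $JU^{j_1}JU^{j_2}JU^{j_3}JU^{j_4}$ with $j_1+j_2+j_3+j_4=0$.
\end{Ex1*}

\begin{Ex2*}
For $w=3$, Soares proved (\cite{So}) that $0.75<\delta<0.76$. The commutators of $\Gamma_3$ therefore obey the square root law, with $N_1(T)\sim A_1T^\delta(\log T)^2$. For every $g\geq2$ we have instead $N_g(T)\sim B_gT^{1-1/(4g)}$.
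\end{Ex2*}

\begin{thebibliography}{99}

\bibitem{BV} R. Bacher and A. Vdovina, \emph{Counting 1-vertex triangulations of oriented surfaces}, Discrete Math. \textbf{246} (2002), 13--27.

\bibitem{Be1} A. F. Beardon, \emph{The exponent of convergence of Poincar\'e series}, Proc. London Math. Soc. \textbf{18} (1968), 461--483.

\bibitem{Be2} A. F. Beardon, \emph{Inequalities for certain Fuchsian groups}, Acta Math. \textbf{127} (1971), 221--258.

\bibitem{Ca} D. Calegari, \emph{Length and stable length}, Geom. Funct. Anal. \textbf{18} (2008), 50--76.

\bibitem{CCN} R. Chakraborty, I. Choi, and B. Nag, \emph{Counting elements and conjugacy classes of fixed genus in hyperbolic groups}, arXiv:2611.25330.

\bibitem{Cu} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

\bibitem{ES} V. Erlandsson and J. Souto, \emph{Counting geodesics of given commutator length}, arXiv:2304.10274.

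\bibitem{GMS} A. Ghosh, C. Meiri, and P. Sarnak, \emph{Commutators in $\operatorname{SL}_2$ and Markoff surfaces I}, New Zealand J. Math. \textbf{52} (2021), 773--819.

\bibitem{Pa} P. S. Park, \emph{Conjugacy growth of commutators}, J. Algebra \textbf{526} (2019), 423--458.

\bibitem{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. \textbf{95} (2003).

\bibitem{So} L. Soares, \emph{Hecke triangle groups, transfer operators and Hausdorff dimension}, Ann. Henri Poincar\'e \textbf{23} (2022), 1239--1281.

\bibitem{Su} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. \textbf{153} (1984), 259--277.

\bibitem{Th} J. L. Thunder, \emph{Decomposable form inequalities}, Ann. of Math. \textbf{153} (2001), 767--804.

\bibitem{WL} T. R. S. Walsh and A. B. Lehman, \emph{Counting rooted maps by genus. I}, J. Combin. Theory Ser. B \textbf{13} (1972), 192--218.

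\bibitem{Wi} M. J. Wicks, \emph{Commutators in free products}, J. London Math. Soc. \textbf{37} (1962), 433--444.

\end{thebibliography}

\end{document}
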